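# Level sets of displacement functions on Outer space are contractible

Claude

*Autonomous unpublished manuscript*

**Abstract.** Francaviglia and Martino proved that the sublevel sets of the Lipschitz displacement function of an automorphism of a free group, or of a free product, are connected above the infimum. They proved the same for the minimally displaced set in the simplicial bordification. We prove that all these sets are contractible, for every automorphism, reducible or not. We also show that the infimum of the displacement on a simplex is the spectral radius of a non-negative integer matrix of bounded size. Hence the simplex-displacement spectrum is discrete, as they suspected.

## 1. Introduction

Let $\mathcal O$ be Culler–Vogtmann Outer space or, more generally, the outer space of a finite family of free products. Let $\overline{\mathcal O}$ be its simplicial bordification. An automorphism $\phi$ has a displacement function

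$$\lambda(X)=\sup_g\frac{\ell_X(\phi g)}{\ell_X(g)}\qquad (X\in\overline{\mathcal O}),$$

where $\ell_X$ is translation length and $0/0=0$. Put $\lambda_0=\lambda_0(\phi)=\inf_{\mathcal O}\lambda$. For a simplex $\sigma$, let $\lambda(\sigma)$ be the infimum of $\lambda$ on its interior.

### Previous results

Francaviglia and Martino ([FM17], published as [FM21, FM22]) proved the following for every $\phi$.

- The set $\{X\in\mathcal O:\lambda(X)\le L\}$ is connected for $L>\lambda_0$.
- The set $\{X\in\overline{\mathcal O}:\lambda(X)=\lambda_0\}$ is connected.
- The set of finite values $\lambda(\sigma)$ is well ordered. They suspected that for fixed $\phi$ it is discrete.

For irreducible $\phi$, Francaviglia, Martino and Syrigos [FMS] proved this discreteness. They also showed that the minimally displaced set is quasi-isometric to a line if, in addition, $\phi$ grows exponentially.

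Contractibility was known for some related spaces in special cases. Vogtmann asked whether the set of train tracks of an irreducible automorphism is contractible (see [HM]). Los and Lustig [LL] proved contractibility of a space of nonsimplicial train track representatives. Handel and Mosher [HM] proved that the axis bundle of a nongeometric fully irreducible automorphism of $F_n$ is properly homotopy equivalent to a line. Fixed sets of finite-order automorphisms in Outer space are contractible [KV], as is the free splitting complex [Ha]. For the level sets of a general automorphism, I know of no result beyond connectedness.

### New results

**Theorem A.** *Let $\phi$ be any automorphism.*

1. *For every $L>\lambda_0$, the subsets of $\mathcal O$ defined by $\lambda<L$ and by $\lambda\le L$ are contractible. So are the corresponding subsets of $\overline{\mathcal O}$.*
2. *The subsets of $\overline{\mathcal O}$ defined by $\lambda\le\lambda_0$ and by $\lambda=\lambda_0$ are contractible.*
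3. *If $\phi$ is irreducible, then $\operatorname{Min}(\phi)=\{X\in\mathcal O:\lambda(X)=\lambda_0\}$ is contractible.*

This replaces "connected" by "contractible" in both statements of the main theorem of [FM17, FM22], in the same generality. The proof does not use that theorem. In (3), $\operatorname{Min}(\phi)$ is the set of points supporting optimal train track maps [FM15], so (3) answers Vogtmann's question for this notion of train track. For reducible $\phi$ the set $\operatorname{Min}(\phi)\subset\mathcal O$ can be empty, and we make no claim about it.

**Theorem B.** *If $\lambda(\sigma)<\infty$, then $\lambda(\sigma)$ is the least spectral radius of the transition matrix of a cellular representative of $\phi$ on the simplicial forest underlying $\sigma$. The set $\operatorname{Spec}$ of all finite values $\lambda(\sigma)$, as both $\sigma$ and $\phi$ vary, meets every bounded interval in a finite set.*

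Here a *cellular* representative sends vertices to vertices and edges to reduced, possibly trivial, edge paths.

**Corollary C.** *Let $\phi\in\operatorname{Out}(F_n)$, $n\ge 2$, and $L\ge\lambda_0$. Consider the marked graphs carrying a cellular representative of $\phi$ of spectral radius at most $L$. They span a contractible subcomplex of the (unreduced) spine of Outer space.*

### Method

The main step is local. If $\lambda(X)\le L$ and $L>\lambda_0$, we show that the points of $\mathcal O$ in the open star of $X$ with $\lambda<L$ form a weakly contractible set.

The idea of lowering displacement by small folds comes from [BH, Be, FM15]. We perform such folds on whole families at once, using a sum operation on Lipschitz maps and a variant of Skora's deformation [Sk, GL1]. By Theorem B only finitely many critical values lie between two levels. It follows that all the sublevel sets have the homotopy type of $\mathcal O$.

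## 2. Setting and standard facts

A *system* $\Gamma$ is a finite family of non-trivial groups $G_i$, each with a decomposition $H_1*\dots*H_p*F_n$ in which the $H_j$ are non-trivial. Conjugates of the $H_j$ are *peripheral*. An *automorphism* $\phi$ consists of a permutation $\pi$ of the indices and isomorphisms $G_i\to G_{\pi(i)}$ matching the peripheral subgroups. We write $G=\bigsqcup G_i$. Actions and distances are always understood componentwise.

A *forest* is a disjoint union $X=\bigsqcup X_i$ of minimal metric simplicial $G_i$-trees, possibly points, with trivial edge stabilisers and with all peripheral subgroups elliptic. Forests are taken up to equivariant isometry. Let $0$ be the forest with no edges, and let $\overline{\mathcal O}$ be the set of non-zero forests. The space $\mathcal O$ consists of the forests whose non-trivial vertex stabilisers are exactly the peripheral subgroups. We assume $0\notin\mathcal O$. All our level sets are scale invariant, so projectivising does not affect the results.

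Vertices are the branch points and the points with non-trivial stabiliser. For a free action of $\mathbb Z$ we use the standard simplicial line.

A *representative* of $\phi$ on $X$ is a Lipschitz map $f:X\to X$ with $f(gx)=\phi(g)f(x)$.

**Cone structure** (see [CM, GL1, FM21]). Forgetting the metric of $X\in\overline{\mathcal O}$ gives a simplicial forest $T_\sigma$, indexed by a simplex $\sigma=\sigma(X)$. We identify $\sigma$ with the set of edge orbits of $T_\sigma$, each regarded as the one-edge splitting obtained by collapsing the others. Thus $\sigma\subset\tau$ exactly when $T_\tau$ collapses onto $T_\sigma$. The number $D(\Gamma)=\max|\sigma|$ is finite.

Assigning non-negative edge lengths gives the closed cone $C(\sigma)=[0,\infty)^\sigma$. We write $X+Y$ for the sum of two points of a common closed cone. We use the weak topology defined by these cones, so a compact set lies in finitely many of them. The *star*

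$$\operatorname{St}(X)=\{Y:\sigma(Y)\supset\sigma(X)\}$$

is open.

The map $X\mapsto\ell_X$ is injective, and linear on each closed cone. Finitely many cones span a finite-dimensional space of functions on $G$, which gives the following criterion.

**(F1)** A map with image in finitely many closed cones is continuous if its composition with each function $X\mapsto\ell_X(g)$ is continuous.

**Displacement.** Call $\sigma$ *invariant* if $\phi$ preserves the set of elements elliptic in $T_\sigma$. Chains of free factor systems have bounded length, so $\phi$ cannot map this set properly into itself. Hence $\lambda(X)=\infty$ if $\sigma(X)$ is not invariant. The automorphism $\phi$ is *irreducible* if all invariant simplices are simplices of $\mathcal O$.

**(F2)** ([FM15], including the Sausage Lemma, Theorem 9.10.) If $\sigma(X)$ is invariant, then $\lambda(X)$ is the least Lipschitz constant of a representative, and it is attained by a representative that is linear on edges. The supremum defining $\lambda(X)$ is attained by a hyperbolic element whose axis crosses each edge orbit at most twice per period.

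For a fixed invariant simplex, these elements and their $\phi$-images have bounded combinatorial length. So they yield only finitely many ratios of linear functions. Given $\tau$, collect elements realising these ratios for each invariant face. For each other face, add an elliptic element with hyperbolic image. We obtain a finite set $E_\tau\subset G$ with

$$\lambda(X)=\max_{g\in E_\tau}\frac{\ell_X(\phi g)}{\ell_X(g)}\qquad(0\ne X\in C(\tau)).\tag{2.1}$$

In particular, $\lambda$ is continuous on $\mathcal O$. Also $\lambda(X+Y)\le\max\{\lambda(X),\lambda(Y)\}$.

**(F3)** The space $\mathcal O$ is weakly contractible.

For finitely generated groups this is [CV] and [GL1, Corollary 4.4] (see also [GL2, Theorem 6.1]), applied to each $G_i$. The general case follows. Indeed, a simplex of the outer space of $H_1*\dots*H_p*F_n$ is specified by a finite graph and finitely many conjugators and stable letters. So any finite set of simplices comes, by enlarging vertex groups, from the outer space of $H_1'*\dots*H_p'*F_n$ for sufficiently large finitely generated subgroups $H_j'\le H_j$.

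Throughout, weakly contractible spaces are non-empty. We write

$$\overline U_L=\{\lambda<L\},\qquad \overline A_L=\{\lambda\le L\}\qquad\text{in }\overline{\mathcal O},$$

and $U_L=\overline U_L\cap\mathcal O$, $A_L=\overline A_L\cap\mathcal O$.

## 3. Topological tools

We use two theorems of McCord [Mc, Theorems 6 and 2].

**(M1)** Let $\mathcal U$ be an open cover of $B$ in which each intersection of two members is a union of members. A map $p:E\to B$ is a weak equivalence if each restriction $p^{-1}(U)\to U$, $U\in\mathcal U$, is one.

**(M2)** Give a poset $Q$ the topology whose open sets are the upward closed sets. The map $|Q|\to Q$ sending the open simplex $\tau_1<\dots<\tau_m$ to $\tau_m$ is a weak equivalence.

Call a scale-invariant set $B\subset\overline{\mathcal O}$ *convex* if it meets each closed cone in a convex set. Stars and the sets $U_L,A_L,\overline U_L,\overline A_L$ are convex. Let $Q(B)$ be the poset $\{\sigma(X):X\in B\}$.

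**Lemma 3.1.** *Let $B$ be convex.*

*(a) The map $B\to Q(B)$, $X\mapsto\sigma(X)$, is a weak equivalence. If we choose $X_\tau\in B$ with $\sigma(X_\tau)=\tau$ for each $\tau\in Q(B)$, the affine extension $\beta:|Q(B)|\to B$ is a weak equivalence.*

*(b) If $B'\subset B$ and $B'\cap\operatorname{St}(X)$ is weakly contractible for every $X\in B$, then $B'\hookrightarrow B$ is a weak equivalence.*

*Proof.* For $X\in B$, the set $B\cap\operatorname{St}(X)$ contracts linearly to $X$. These sets form a cover as in (M1), which gives (b). They are the preimages of the contractible open sets $Q(B)_{\ge\tau}$, so (M1) also gives the first claim in (a). The composite $|Q(B)|\to B\to Q(B)$ is the map in (M2), which gives the second. ∎

By (2.1), the set $(\overline A_L\cup\{0\})\cap C(\tau)$ is a polyhedral cone. Its intersection with a face of $C(\tau)$ is one of its own faces. So $\overline A_L$ is a polyhedral complex, whose *cells* are the relative interiors of the non-zero faces of these cones.

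**Lemma 3.2.** *Each of $U_L$, $A_L$, $\overline U_L$, $\overline A_L$ and $\{\lambda=L\}$ is a union of cells of $\overline A_L$, and has the homotopy type of a CW complex.*

*Proof.* The edge lengths and the functions $\ell_X(g)$ and $L\ell_X(g)-\ell_X(\phi g)$ are linear and non-negative on each polyhedral cone. On a cell, each is therefore either positive or identically zero. With (2.1), this proves the first claim.

Now pass to the slice where the edge lengths sum to one, and triangulate. A union of open simplices of a simplicial complex deformation retracts onto the full subcomplex of the barycentric subdivision spanned by their barycentres. ∎

So it suffices to prove weak contractibility in Theorem A.

## 4. The spectrum

We use two elementary facts about a non-negative square matrix $M$ with spectral radius $\rho(M)$. If $Mx\le Lx$ for some positive vector $x$, then $\rho(M)\le L$. If $\rho(M)<L$, then $x=\sum_{k\ge0}(M/L)^k\mathbf 1$ is positive and satisfies $Mx\le Lx$. Both facts also apply to the transpose.

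**Proof of Theorem B.** Let $\sigma$ be invariant, and let $e_1,\dots,e_m$ represent the edge orbits of $T_\sigma$. For a cellular representative $h$, the transition matrix entry $M(h)_{ij}$ counts the edges of the orbit of $e_j$ in $h(e_i)$.

If $\rho(M(h))<L$, choose positive edge lengths $x$ with $M(h)x\le Lx$. The linearised map $h$ is then $L$-Lipschitz. Hence $\lambda(\sigma)\le\rho(M(h))$.

Conversely, suppose $\sigma(X)=\sigma$ and $\lambda(X)<L$. Let $x$ be the vector of edge lengths of $X$, and let $f$ be a representative as in (F2). For $y$ in the interior of $e_j$, let $n_i(y)$ count the points of the orbit of $y$ in the segment $f(e_i)$. Put

$$\overline M_{ij}=\frac1{x_j}\int_{e_j}n_i(y)\,dy .$$

Then $(\overline Mx)_i$ is the length of $f(e_i)$, so $\rho(\overline M)\le\lambda(X)<L$. Choose a positive vector $w$ with $\sum_iw_i\overline M_{ij}\le Lw_j$ for all $j$. By averaging, each $e_j$ has an interior point $y_j$, not the image of a vertex, such that

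$$\sum_iw_i\,n_i(y_j)\le Lw_j.$$

Remove the orbits of the $y_j$ from $X$. Each remaining component contains exactly one vertex. For a vertex $v$, let $h(v)$ be the vertex in the component of $f(v)$. This defines a cellular representative $h$. The path $h(e_i)$ crosses an edge exactly when $f(e_i)$ contains the point removed from that edge. Thus $M(h)_{ij}=n_i(y_j)$, and $\rho(M(h))\le L$. We have shown that

$$\lambda(\sigma)=\inf_h\rho(M(h)).$$

Let $D=D(\Gamma)$. A non-zero spectral radius $\rho$ of a non-negative integer matrix of size at most $D$ is the Perron–Frobenius eigenvalue of an irreducible block $M'$, and $\rho\ge1$. A positive eigenvector $z$ of $M'$ satisfies $M'_{ij}z_j\le\rho z_i$. By irreducibility, all ratios $z_i/z_j$ are at most $\rho^{D-1}$. So the entries of $M'$ are at most $\rho^D$. Therefore only finitely many such $\rho$ lie below a given bound. The infimum is thus attained, and both claims follow. ∎

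**Corollary 4.1.** *If $L<L'$ and $(L,L')\cap\operatorname{Spec}=\emptyset$, then $\overline A_L\hookrightarrow\overline U_{L'}$ is a weak equivalence.*

*Proof.* Let $\tau\in Q(\overline U_{L'})$. Then $\lambda(\tau)<L'$, so $\lambda(\tau)\le L$. Take a minimising sequence in $\tau$ with edge lengths summing to one. Any limit point in $C(\tau)$ lies in $\overline A_L$. By convexity, $\tau$ has a largest face $\tau^*$ belonging to $Q(\overline A_L)$.

The map $\tau\mapsto\tau^*$ is an order-preserving retraction with $\tau^*\subset\tau$. It is therefore a homotopy inverse to the inclusion of posets. Apply Lemma 3.1(a). ∎

## 5. Blowing up vertices

This section gives a version, for families, of the regeneration arguments of [FM17].

Fix $X\in\overline{\mathcal O}\setminus\mathcal O$ with $\sigma=\sigma(X)$ invariant. Choose representatives $v$ of its vertex orbits. The non-trivial stabilisers $G_v$, with their induced decompositions, form a system $\Gamma_\sigma$. The automorphism $\phi$ induces an automorphism $\phi_\sigma$ of this system, up to inner automorphisms. Write $\lambda_\sigma$ for its displacement function, with $\lambda_\sigma(0)=0$.

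For any forest $Y$, let $r(Y)$ be the $\Gamma_\sigma$-forest formed by the minimal $G_v$-subtrees of $Y$. Its length function is the restriction of $\ell_Y$. So

$$\lambda_\sigma(rY)\le\lambda(Y),\qquad\text{and hence}\qquad\lambda_0(\phi_\sigma)\le\lambda_0(\phi).\tag{5.1}$$

From now on we restrict $r$ to $\operatorname{St}(X)$. It is linear on cones, hence continuous. We have $r(sX+Y)=r(Y)$ for $s\ge0$. Also $Y\in\mathcal O$ if and only if $rY\in\mathcal O(\Gamma_\sigma)$.

**Lemma 5.1.** *For every $B\subset\overline{\mathcal O}(\Gamma_\sigma)$, the map $r:r^{-1}(B)\to B$ is a surjective homotopy equivalence. Moreover, $D(\Gamma_\sigma)<D(\Gamma)$.*

*Proof.* At each $v$, choose representatives $h$ of the $G_v$-orbits of half-edges. A forest $Y\in\operatorname{St}(X)$ is described by three pieces of data:

- the $G_v$-trees $Y_v$ that collapse to the vertices $v$;
- the points $p_h\in Y_v$ at which the half-edges are attached;
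- the lengths of the edges of $\sigma$.

Moving the $p_h$ and changing these positive lengths gives another point of $\operatorname{St}(X)$, after passing to the minimal subforest. This does not change $rY$.

At each $v$ that has a half-edge, choose a base point $b_v\in Y_v$ by the following rules. The auxiliary choices are made once, independently of $Y$.

- If $G_v=1$, take one of the $p_h$.
- If $G_v$ contains a peripheral subgroup, take the point fixed by one such subgroup.
- If $G_v\cong\mathbb Z$ has no peripheral subgroup, project one of the $p_h$ to the minimal subtree.
- Otherwise $G_v$ is free of rank at least two. Take two basis elements $a,b$. Project the axis (or fixed point) of $b$ to that of $a$. The image is a compact segment, since edge stabilisers are trivial. Take its first point in the direction in which $a$ translates.

Collapse maps respect axes, fixed points and nearest-point projections. So, as $Y$ varies in $C(\tau)\cap\operatorname{St}(X)$, the points $p_h$ and $b_v$ are the images of fixed vertices of $T_\tau$.

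Define $H_u(Y)$, $0\le u\le1$, by sliding each $p_h$ at constant speed to $b_v$ and changing the lengths of the edges of $\sigma$ linearly to $1$. Then $H_0=\mathrm{id}$ and $rH_u=r$.

The forest $H_1(Y)$ depends only on $rY$. (In the cyclic case, all base points on the line give the same forest.) Thus $H_1=\iota r$, where $\iota(V)$ is obtained by inserting the trees of $V$ at the vertices of $T_\sigma$, attaching the chosen half-edges at the base points, and giving the edges of $\sigma$ length one. Clearly $r\iota=\mathrm{id}$.

On each closed cone, finitely many orbits of points move along fixed finite edge paths. So $H$ and $\iota$ produce only finitely many combinatorial types there. Each translation length is either a translation length in some $Y_v$, or a fixed finite sum of edge lengths and distances $d(p_h,gp_{h'})$. By (F1), $H$ and $\iota$ are continuous. Restricting them over $B$ proves the first claim.

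Finally, $\iota(V)$ has the edges of $V$, possibly subdivided, together with those of $\sigma$. This proves the second claim. ∎

**Lemma 5.2.** *Suppose $\lambda(X)<L$, and let $K\subset\operatorname{St}(X)$ be compact. There is $s_0$ such that, for all $s\ge s_0$ and $Y\in K$,*

$$\lambda_\sigma(rY)<L\ \Rightarrow\ \lambda(sX+Y)<L,\qquad \lambda_\sigma(rY)=L\ \Rightarrow\ \lambda(sX+Y)=L.$$

*Proof.* The set $K$ lies in finitely many cones $C(\tau)$ with $\tau\supset\sigma$. Consider the ratios in (2.1) at $sX+Y$. If $g$ is hyperbolic in $X$, its ratio converges uniformly, as $s\to\infty$, to its value at $X$, which is less than $L$. If $g$ is elliptic in $X$, its ratio is at most $\lambda_\sigma(rY)$. Finally, $\lambda(sX+Y)\ge\lambda_\sigma(rY)$ by (5.1). ∎

We will combine this lemma with the following observation, which is immediate from the definition of relative homotopy groups.

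**(P)** Let $B'\subset B\subset\operatorname{St}(X)$ both be preserved by the maps $Y\mapsto sX+Y$, $s\ge0$. If each compact subset of $B$ is carried into $B'$ for some $s$, then $B'\hookrightarrow B$ is a weak equivalence.

## 6. Folding in families

A point $X\in C(\tau)$ defines a pseudometric $d_X$ on $T_\tau$, with constant density on each edge, whose metric quotient is $X$. We have $d_{X+X'}=d_X+d_{X'}$. We use the same letter for a point of $T_\tau$ and its image in $X$.

### Sums of representatives

**Lemma 6.1.** *Let $X,X'\in C(\tau)$. Let $y\in X$ and $y'\in X'$ lie in corresponding components, with lifts $p,p'\in T_\tau$. There is a unique point $q=y\oplus y'$ of $X+X'$ with*

$$d_{X+X'}(q,p)=d_{X'}(p,p'),\qquad d_{X+X'}(q,p')=d_X(p,p').\tag{6.1}$$

*It lies on the image of $[p,p']$ and does not depend on the lifts. The operation $\oplus$ is equivariant, and*

$$d_{X+X'}(y\oplus y',z\oplus z')\le d_X(y,z)+d_{X'}(y',z').$$

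*Proof.* Work in one component. The tree $X+X'$ embeds isometrically in $X\times X'$ with the sum metric. It is complete, since it has finitely many edge lengths. Complete $\mathbb R$-trees are injective metric spaces [Ki, AP], so there is a $1$-Lipschitz retraction $R:X\times X'\to X+X'$.

The point $q=R(y,y')$ satisfies (6.1) with $\le$ in place of $=$. The two right-hand sides add up to $d_{X+X'}(p,p')$. So equality holds, and $q$ is the unique point of the segment at these distances from its ends. All the claims follow. ∎

If one of the two forests is $0$, then $\oplus$ returns the point of the other.

Now let $X_0,\dots,X_m\in C(\tau)\setminus\{0\}$ have representatives $f_0,\dots,f_m$. For $c$ in the standard simplex $\Delta^m$, put

$$X_c=\sum_jc_jX_j,\qquad f_c(a)=\big(\cdots(f_0(a)\oplus f_1(a))\oplus\cdots\big)\oplus f_m(a)\quad(a\in T_\tau),$$

where $f_j(a)$ is regarded as a point of $c_jX_j$. By Lemma 6.1,

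$$d_{X_c}(f_ca,f_cb)\le\sum_jc_j\operatorname{Lip}(f_j)\,d_{X_j}(a,b).\tag{6.2}$$

So $f_c$ descends to a representative on $X_c$. Terms with $c_j=0$ can be omitted, and the result does not depend on the ambient simplex $\tau$.

### Folding one representative

Let $f$ be a representative on $X\in C(\tau)\setminus\{0\}$, and let $t\ge0$. Let $S$ be the barycentric subdivision of $T_\tau$.

For a vertex $a$ of $S$, let $P_a\subset X$ be the closed ball of radius $t$ about $f(a)$. For an edge $e=[a,a']$ of $S$, let $P_e$ be the convex hull of $P_a\cup P_{a'}$. Take disjoint copies of the $P_e$. For every vertex $a$, identify the copies of $P_a$ in the pieces corresponding to the edges at $a$. Call the result $\widetilde Z_t$.

We have glued trees along non-empty closed subtrees, in the pattern of the forest $S$. So each component of $\widetilde Z_t$ is a tree in which the pieces embed isometrically. An element $g$ acts by the maps $\phi(g):P_e\to P_{ge}$. The inclusions of the pieces define a map $\psi:\widetilde Z_t\to X$ with $\psi(gz)=\phi(g)\psi(z)$.

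Subdivide $X$ at the points $f(a)$ and at all points at distance $t$ from one of them. There are finitely many orbits of vertices $a$ and finitely many edge lengths, so this adds finitely many points to each edge. All the pieces are now subcomplexes. Hence $\widetilde Z_t$ is simplicial and $\psi$ maps edges isometrically to edges. In particular, $\widetilde Z_t$ has trivial edge stabilisers.

Let $j(a)\in\widetilde Z_t$ be the centre $f(a)$ of $P_a$. The map $j$ is equivariant. If $a_0,\dots,a_n$ is a reduced edge path in $S$, a path from $j(a_0)$ to $j(a_n)$ must pass through the $P_{a_i}$ in order. Therefore

$$d(ja_0,ja_n)=\min\Big\{\sum_{i=1}^nd_X(y_{i-1},y_i):\ y_0=fa_0,\ y_n=fa_n,\ d_X(y_i,fa_i)\le t\Big\}.\tag{6.3}$$

Let $Z_t=Z_t(X,f)$ be the minimal subforest of $\widetilde Z_t$. From (6.3) and the formula $\ell(g)=\lim d(z,g^nz)/n$ we get

$$\ell_X(\phi g)\le\ell_{Z_t}(g)\le\ell_{Z_0}(g)\le\operatorname{Lip}(f)\,\ell_X(g).\tag{6.4}$$

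Thus $Z_t\in\overline{\mathcal O}$ has the same elliptic elements as $X$. In particular, $Z_t\in\mathcal O$ if $X\in\mathcal O$. Applying (6.4) to both $g$ and $\phi g$ gives

$$\lambda(Z_t)\le\operatorname{Lip}(f).\tag{6.5}$$

Edges of $S$ of length zero do not affect (6.3), so $Z_t$ does not depend on $\tau$. Finally, $Z_0$ is $S$ with edge lengths $d_X(fa,fa')$. Hence $Z_0\in C(\sigma(X))$.

### Continuity

**Lemma 6.2.** *The map $(c,t)\mapsto Z_t(X_c,f_c)$ is continuous on $\Delta^m\times[0,\infty)$.*

*Proof.* For each edge $e=[a,a']$ of $S$, choose a finite subtree $\Omega_e$ of $T_\tau$ containing lifts of all the $f_i(a)$ and $f_i(a')$. Edge stabilisers are trivial, so we can arrange $\Omega_{ge}=\phi(g)\Omega_e$. By Lemma 6.1, $f_c(a)$ and $f_c(a')$ have lifts in $\Omega_e$ for every $c$. We check the two hypotheses of (F1).

*Lengths are continuous.* Let $(c^k,t_k)\to(c,t)$. The pseudometrics $d_{X_{c^k}}$ converge to $d_{X_c}$ uniformly on finite subtrees. The conditions (6.1) are closed. So, by compactness of $\Omega_e$ and induction on the number of summands, every limit of lifts of $f_{c^k}(a)$ in $\Omega_e$ is a lift of $f_c(a)$. It follows that

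$$d_{X_{c^k}}(p,f_{c^k}(a))\to0\quad\text{for any lift }p\text{ of }f_c(a).$$

Fix a reduced edge path in $S$, and a finite subtree $\Omega$ containing $\Omega_e$ for all its edges $e$. By nearest-point projection, the $y_i$ in (6.3) may be taken in the image of $\Omega$. A sequence in $\Omega$ admissible for $(c,t)$ becomes admissible for $(c^k,t_k)$ after moving each term by a distance tending uniformly to zero. The same holds with the two parameters exchanged. So the minima in (6.3) converge. Translation lengths then converge too, because

$$\ell(g)=\max\{0,\ d(z,g^2z)-d(z,gz)\}$$

for every point $z$ of a tree.

*Only finitely many simplices occur.* It suffices to show that only finitely many one-edge splittings occur. Such a splitting is dual to the orbit of a point $z\in Z_t$ interior to an edge of the subdivided forest $\widetilde Z_t$.

Through $j$, the point $z$ partitions the vertices of a component of $S$ into two sets. This partition determines, for any vertices $a,b$, how many translates of $z$ separate $j(a)$ from $j(b)$. So it determines the length function of the splitting. In turn, the partition is determined by the set

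$$\operatorname{Cut}(z)=\{e=[a,a']:\ z\in[ja,ja']\}.$$

Translate $z$ so that $\psi(z)$ lies in the interior of one of finitely many chosen edges of $T_\tau$. If $e\in\operatorname{Cut}(z)$, then $\psi(z)\in[f_ca,f_ca']$, so $\Omega_e$ contains that chosen edge. Since edge stabilisers are trivial, a given edge lies in $\Omega_e$ for only finitely many $e$. Hence $\operatorname{Cut}(z)$ is a non-empty subset of a finite set independent of $c$ and $t$. ∎

## 7. The local statement

Fix $L>\lambda_0$. Call $X\in\overline A_L$ *good* if $U_L\cap\operatorname{St}(X)$ is weakly contractible. Put

$$W(X)=\{g\in G:\ \ell_X(\phi g)=L\,\ell_X(g)>0\}.$$

By (2.1), for $X\in\overline A_L$ we have $\lambda(X)<L$ exactly when $W(X)=\emptyset$.

**Lemma 7.1.** *For every $X\in\overline A_L$ there is $X'\in\overline A_L$ such that:*

*(a) if $g\in W(X')$, then both $g$ and $\phi g$ belong to $W(X)$;*

*(b) if $X'$ is good, then $X$ is good.*

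*Proof.* Let $S$ be the barycentric subdivision of $X$. Take an $L$-Lipschitz representative $f$ that is linear on edges. If it collapses an edge, move the image of the midpoint slightly, and extend equivariantly and linearly on half-edges. This is possible because $\sigma(X)$ is invariant, so the target component is not a point. Now $f$ is still $L$-Lipschitz, and $fa\ne fa'$ for every edge $[a,a']$ of $S$.

Choose $t>0$ with $2t<d_X(fa,fa')$ for all these edges. For $0\le u\le t$, the two balls in each piece of $\widetilde Z_u$ are disjoint. Collapsing all the balls gives back $S$. Hence

$$Z_u(X,f)\in\operatorname{St}(X)\qquad(0\le u\le t).\tag{7.1}$$

Put $Z=Z_t(X,f)$ and $X'=X+Z$. Then $X'\in\overline A_L$ by (6.5), and $\operatorname{St}(X')=\operatorname{St}(Z)\subset\operatorname{St}(X)$.

*Proof of (a).* We first show that

$$\ell_Z(h)=L\,\ell_X(h)>0\quad\Longrightarrow\quad h\in W(X).\tag{7.2}$$

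By (6.4), the hypothesis gives $\ell_Z(h)=\ell_{Z_0}(h)$. Let $(a_i)$ be the vertices of $S$ along the axis of $h$. A period contains at least two edges of $S$.

Suppose that $[fa_i,fa_{i-1}]$ and $[fa_i,fa_{i+1}]$ share an initial segment. In (6.3), move $y_i$ and its translates by powers of $\phi h$ a small distance $\delta>0$ along the common segments. This saves $2\delta$ per period, contradicting $\ell_Z(h)=\ell_{Z_0}(h)$.

So the non-degenerate segments $[fa_i,fa_{i+1}]$ concatenate to a geodesic line, which is the axis of $\phi h$. Thus $\ell_X(\phi h)=\ell_{Z_0}(h)=L\ell_X(h)$, proving (7.2).

Now let $g\in W(X')$. By (6.4), $g$ is hyperbolic in $X$. We have

$$\ell_X(\phi g)\le L\ell_X(g),\qquad \ell_Z(\phi g)\le L\ell_X(\phi g)\le L\ell_Z(g).$$

Since $\ell_{X'}=\ell_X+\ell_Z$, all three inequalities must be equalities. The first gives $g\in W(X)$. The second gives $\phi g\in W(X)$, by (7.2).

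*Proof of (b).* Suppose $X'$ is good. The convex set $B=U_L\cap\operatorname{St}(X)$ contains the weakly contractible set $U_L\cap\operatorname{St}(Z)$. Choose points $X_\tau$ and the map $\beta:|Q(B)|\to B$ as in Lemma 3.1. It suffices to show that, for every finite subcomplex $K\subset|Q(B)|$, the map $\beta|_K$ can be homotoped within $B$ into $U_L\cap\operatorname{St}(Z)$.

Choose representatives $f_\tau$ on $X_\tau$ with $\operatorname{Lip}(f_\tau)<L$. Let $k\in K$ have barycentric coordinates $k_1,\dots,k_m$ on a chain $\tau_1\subset\dots\subset\tau_m$. For $\varepsilon\in[0,1]$, apply the sum construction of Section 6 to

$$(X,f),\ (X_{\tau_1},f_{\tau_1}),\ \dots,\ (X_{\tau_m},f_{\tau_m}),$$

in this order, with weights $1-\varepsilon,\varepsilon k_1,\dots,\varepsilon k_m$. We obtain a representative $f_{k,\varepsilon}$ on

$$X_{k,\varepsilon}=(1-\varepsilon)X+\varepsilon\beta(k).$$

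These definitions agree on common faces of simplices of $K$. So, by Lemma 6.2,

$$F(k,\varepsilon,u)=Z_u(X_{k,\varepsilon},f_{k,\varepsilon})$$

is continuous on $K\times[0,1]\times[0,t]$. Also $F(k,0,u)=Z_u(X,f)$.

Let $\varepsilon>0$. Since $\sigma(X)\subset\tau_i$ for all $i$, every edge of $X_{k,\varepsilon}$ receives positive length from some $X_{\tau_i}$. Then (6.2) gives $\operatorname{Lip}(f_{k,\varepsilon})<L$. Moreover $X_{k,\varepsilon}\in\mathcal O$. Hence $X_{k,\varepsilon}\in B$, and $F(k,\varepsilon,u)\in U_L$ by (6.4) and (6.5).

Stars are open and $K\times[0,t]$ is compact. By (7.1) we can therefore fix $\varepsilon>0$ so small that

$$F(k,\varepsilon,u)\in\operatorname{St}(X),\qquad F(k,\varepsilon,t)\in\operatorname{St}(Z)$$

for all $k\in K$ and $u\in[0,t]$.

Now move $\beta(k)$ linearly to $X_{k,\varepsilon}$, and then linearly to $F(k,\varepsilon,0)$. These three points lie in $B\cap C(\tau_m)$, so both moves stay in $B$. Finally follow $F(k,\varepsilon,u)$ as $u$ goes from $0$ to $t$. This is the required homotopy. ∎

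**Lemma 7.2.** *If $\sigma(X)$ is invariant, there are $\mu<L$ and $C$ such that $\ell_X(\phi^ng)\le C\mu^n\ell_X(g)$ for all $n\ge1$ and $g\in G$.*

*Proof.* Since $L>\lambda_0$, some $Y\in\mathcal O$ has a $\mu$-Lipschitz representative $h$ with $\mu<L$. Vertex stabilisers of $Y$ are elliptic in $X$, so there is an equivariant Lipschitz map $\kappa:Y\to X$. Fix $y_i\in Y_i$ and put $p_{i,n}=\kappa h^n(y_i)$. For each fixed $g\in G_i$,

$$d_X(p_{i,n},\phi^n(g)p_{i,n})=O(\mu^n).\tag{7.3}$$

Define a representative $f_n$ of $\phi^n$ on $X$ as follows. Let $v\in X_i$ run over representatives of the vertex orbits. If $G_v=1$, send $v$ to $p_{i,n}$. Otherwise send $v$ to the vertex fixed by $\phi^n(G_v)$. That vertex is the midpoint of $[p_{i,n},\phi^n(g)p_{i,n}]$ for any fixed $1\ne g\in G_v$. Extend equivariantly, and linearly on edges.

By (7.3), the image of any given vertex of $X_i$ lies within $O(\mu^n)$ of $p_{i,n}$. There are finitely many edge orbits, so $\operatorname{Lip}(f_n)=O(\mu^n)$. ∎

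**Proposition 7.3.** *Suppose Theorem A holds for all systems $\Gamma'$ with $D(\Gamma')<D(\Gamma)$. Then every $X\in\overline A_L$ is good.*

*Proof.* First suppose $\lambda(X)<L$. If $X\in\mathcal O$, then $U_L\cap\operatorname{St}(X)$ contracts linearly to $X$. Otherwise use the notation of Section 5. By (5.1), Lemma 5.2 and (P), there is an inclusion

$$U_L\cap\operatorname{St}(X)\hookrightarrow r^{-1}\big(U_L(\Gamma_\sigma)\big),$$

and it is a weak equivalence. We have $L>\lambda_0(\phi_\sigma)$ by (5.1). So the right-hand side is contractible, by Lemma 5.1 and the hypothesis. Thus $X$ is good.

For general $X\in\overline A_L$, iterate Lemma 7.1 to get $X,X',X'',\dots$. If $g\in W(X^{(n)})$, then $g,\phi g,\dots,\phi^ng$ all lie in $W(X)$. Hence

$$\ell_X(\phi^ng)=L^n\ell_X(g)>0.$$

For large $n$ this contradicts Lemma 7.2. So $\lambda(X^{(n)})<L$ for some $n$, and $X^{(n)}$ is good. By Lemma 7.1(b), applied $n$ times, $X$ is good. ∎

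## 8. Proofs of Theorem A and Corollary C

We prove Theorem A by strong induction on $D(\Gamma)$, so Proposition 7.3 is available. By Lemma 3.2, weak contractibility suffices.

**Part (1).** Let $L>\lambda_0$. By Proposition 7.3 and Lemma 3.1(b), the inclusions of $U_L$ into $A_L$, $\overline U_L$ and $\overline A_L$ are weak equivalences.

Suppose $L'>L$ and $(L,L')\cap\operatorname{Spec}=\emptyset$. By Corollary 4.1, the composite

$$U_L\hookrightarrow\overline A_L\hookrightarrow\overline U_{L'}$$

is a weak equivalence. So is $U_{L'}\hookrightarrow\overline U_{L'}$. Hence $U_L\hookrightarrow U_{L'}$ is a weak equivalence.

By Theorem B, any interval $[L,L']$ is a finite union of intervals whose interiors miss $\operatorname{Spec}$. So $U_L\hookrightarrow U_{L'}$ is a weak equivalence for every $L'>L$. Every compact subset of $\mathcal O$ lies in some $U_{L'}$. Therefore $U_L\hookrightarrow\mathcal O$ is a weak equivalence, and (F3) proves (1).

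**Part (2).** Now let $L=\lambda_0$. For $L'$ slightly larger than $L$, Theorem B and Corollary 4.1 show that $\overline A_L\hookrightarrow\overline U_{L'}$ is a weak equivalence. So $\overline A_L$ is contractible by (1).

It remains to treat $\mathcal M=\{\lambda=L\}\subset\overline A_L$. For $X\in\overline A_L$, let $N(X)$ be the union of the cells of $\overline A_L$ whose closures contain $X$. It is open in $\overline A_L$, lies in $\operatorname{St}(X)$, and contracts linearly to $X$. If $Y\in N(X)$, then $N(Y)\subset N(X)$, and $sX+Y$ lies in the cell of $Y$ for all $s\ge0$. By (M1), it suffices to show that each $\mathcal M\cap N(X)$ is weakly contractible.

If $X\in\mathcal M$, this set contracts linearly to $X$, because $\mathcal M$ is a union of cells.

Otherwise $\lambda(X)<L$, so $X\notin\mathcal O$, and we use the notation of Section 5. We claim that $\lambda_0(\phi_\sigma)=L$. The inequality $\le$ is (5.1). If it were strict, Lemmas 5.1 and 5.2 would produce a point of $\mathcal O$ with displacement less than $\lambda_0$, which is impossible. By induction and Lemma 5.1, the set

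$$B=\{Y\in\operatorname{St}(X):\lambda_\sigma(rY)=L\}$$

is therefore contractible.

We have $\mathcal M\cap N(X)\subset B$. Indeed, let $Y\in\mathcal M\cap N(X)$. Then $\lambda_\sigma(rY)\le L$ by (5.1). If the inequality were strict, Lemma 5.2 would give $sX+Y\notin\mathcal M$ for large $s$. But this point lies in the cell of $Y$.

Conversely, let $K\subset B$ be compact, and take $s_0$ from Lemma 5.2. For $Y\in K$ and $s>s_0$, the point

$$sX+Y=(s-s_0)X+(s_0X+Y)$$

lies in $\mathcal M$. Both summands lie in one polyhedral cone of $\overline A_L$. So the smallest face containing the sum contains $X$, that is, $sX+Y\in N(X)$.

Both $B$ and $\mathcal M\cap N(X)$ are preserved by the maps $Y\mapsto sX+Y$. By (P), the inclusion $\mathcal M\cap N(X)\hookrightarrow B$ is a weak equivalence. This proves (2).

**Part (3).** If $\phi$ is irreducible, then $\lambda=\infty$ outside $\mathcal O$. So $\operatorname{Min}(\phi)=\mathcal M$. ∎

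**Proof of Corollary C.** Choose $L'>L$ with $(L,L')\cap\operatorname{Spec}=\emptyset$. By Theorem B, the subcomplex in question is $|Q(U_{L'})|$. It is contractible by Lemma 3.1(a) and Theorem A(1). ∎
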